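\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\tG}{\mathtt G}
\newcommand{\tT}{\mathtt T}
\newcommand{\tC}{\mathtt C}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Hom}{Hom}

\title{An elementary proof of bounded torsion in magnitude (co)homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

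\begin{abstract}
We give a short and self-contained proof of a theorem of Caputi and Collari: in a fixed degree, a single positive integer kills the torsion in the magnitude cohomology of all graphs of bounded genus. The magnitude complex splits into summands, and we show that the homology of each summand, in a given degree, can be computed on a bounded number of vertices. No Noetherianity theorem for categories is used. The bound is explicit and independent of the length grading. As a consequence of the same argument, the ranks grow at most linearly in the number of edges.
\end{abstract}
\maketitle

\section*{Introduction}

Magnitude measures the size of a metric space. It was introduced by Leinster~\cite{Lei13} as an Euler characteristic for enriched categories, and for a graph with its path metric it takes the form of a power series with integer coefficients~\cite{Lei19}. Hepworth and Willerton~\cite{HW17} realised this series as the graded Euler characteristic of a bigraded theory, the magnitude homology $\MH_{k,l}$. Here $k$ is the homological degree and $l$ is the length. The dual theory $\MH^k_l$ was developed by Hepworth~\cite{Hep22}.

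Torsion is one of the features of these groups that magnitude does not see. Its existence was established by Kaneta and Yoshinaga~\cite{KY21}, and Sazdanovic and Summers~\cite{SS21} found torsion of every order. Caputi and Collari~\cite{CC24} then showed that torsion of large order, in a fixed degree, requires a graph of large \emph{genus} $\#E-\#V+1$.

\subsection*{Statement of results}
Our purpose is to give an elementary proof of this last result -- \emph{cf.}~Theorem~\ref{thm:torsion}.

\begin{introthm}[{\cite[Theorem~1]{CC24}}]\label{thm:main}
Let $g,k\geq 0$. There is a positive integer $m$, depending only on $g$ and $k$, such that $m\tau=0$ for every graph $\tG$ of genus at most $g$ and every torsion class $\tau$ in $\MH^k_*(\tG;\bZ)=\bigoplus_l\MH^k_l(\tG;\bZ)$.
\end{introthm}

The proof in~\cite{CC24} regards $\MH^k_l$ as a module over a category of graphs and contractions. It exhibits this module as a subquotient of a finitely generated one, and then applies the Noetherianity theorem of Proudfoot and Ramos~\cite{PR22}. That theorem rests in turn on the Gr\"obner theory of Sam and Snowden~\cite{SS17} and on a version of Kruskal's tree theorem. The analogues for quivers~\cite{CCR24} and for eulerian magnitude cohomology~\cite{CM25} follow the same route, and we know of no other. The method gives no value for $m$. It also handles one length at a time, whereas Theorem~\ref{thm:main} concerns all lengths together -- see Remark~\ref{rem:uniform}.

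We work directly with magnitude chains, which are combinations of tuples of vertices $(x_0,\dots,x_k)$. Fix the first vertex $a=x_0$ and the component of $\tG-a$ containing $x_1$, and let $C(b)$ be the summand of tuples ending at~$b$. Suppose that, up to degree $n$, only the complexes $C(b)$ with $b$ in a set $S\ni a$ have homology. A filtration shows that every class of degree at most $n+1$ is then represented by tuples whose interior vertices lie in $S$. Inserting a neighbour of $b$ turns such a cycle into a boundary, unless $b$ lies on one of at most $(g+1)(\#S)^2$ edges. Induction gives the main technical result -- \emph{cf.}~Theorem~\ref{thm:support}.

\begin{introthm}\label{thm:introsupport}
Let $k\geq1$, let $\tG$ have genus at most $g$, and put $N=(2g+2)^{2^k-1}$. There is a set $S$ of at most $N$ vertices such that $\rH_k(C(b))$ vanishes for $b\notin S$ and, for every $b$, is computed by the tuples whose interior vertices lie in $S$.
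\end{introthm}

The torsion is therefore controlled by matrices with boundedly many rows and entries $0,\pm1$, and Theorem~\ref{thm:main} follows. We also sharpen \cite[Theorem~3]{CC24}, which bounds the ranks by a polynomial of degree at most $g+k+1$ in the number of edges -- \emph{cf.}~Corollary~\ref{cor:rank}.

\begin{introthm}
With $k$, $\tG$ and $N$ as above, $\dim_\bF\MH^k_*(\tG;\bF)\leq 2N^k\,\#E$ for every field $\bF$.
\end{introthm}

The genus enters only through the fact that a minimal edge cut has at most $g+1$ edges, so these results hold for all graphs with that property. Although the proof of Theorem~\ref{thm:main} does not need them, we end by recovering the finite generation results \cite[Theorem~2 and Corollary~2.12]{CC24}. Path homology is not treated here.

Several ingredients have earlier sources. The splitting by endpoints is standard, see e.g.~\cite{AHK21}. Inserting a point on a geodesic is a familiar way to cancel magnitude chains; it underlies the homotopies of Gomi~\cite{Gom19} and the Morse matchings of Gu~\cite{Gu18} and of Asao, Hiraoka and Kanazawa~\cite{AHK21}. Asao~\cite{Asa26} observes that only finitely many boundary matrices occur at a given initial vertex when $k$, $l$ and the valencies are bounded. Our induction imitates the construction of a projective resolution in the description of magnitude homology as a Tor functor~\cite{AI24,AW24}. In that language, Lemma~\ref{lem:filtration} is a chain-level form of the comparison between an algebra $A$ and a corner $eAe$, \emph{cf.}~\cite{APT92}. Finally, Lemma~\ref{lem:sides}(ii) adapts to graphs the classical fact that additively weighted Voronoi cells are star-shaped, \emph{cf.}~\cite{Aur91}.

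\subsection*{Conventions}
Throughout, $\tG$ is a finite, connected, non-empty, undirected graph, with vertex set $V$ and edge set $E$. Loops and multiple edges are allowed. We write $\tG-a$ for the graph obtained by removing the vertex $a$. Homology has integer coefficients unless others are displayed.

\section{Basic notions}

This section contains the two facts about graphs on which the proof relies.

\subsection{Bonds and genus}

\begin{defn}
A set $W\subseteq V$ is a \emph{side} if both $W$ and $V\setminus W$ are non-empty and induce connected subgraphs. The edges joining $W$ to $V\setminus W$ then form a \emph{bond}. We denote by $B(W)$ the set of endpoints of these edges.
\end{defn}

\begin{lemma}\label{lem:bond}
In a graph of genus at most $g$, each bond has at most $g+1$ edges.
\end{lemma}

\begin{proof}
Spanning trees of the two sides have $\#V-2$ edges in total, none of which is in the bond. This leaves at most $\#E-\#V+2\leq g+1$ edges.
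\end{proof}

\subsection{The path metric}
Let $d(u,v)$ be the number of edges in a shortest path from $u$ to $v$. We say that $v$ is \emph{between} $u$ and $z$ if $d(u,v)+d(v,z)=d(u,z)$.

\begin{lemma}\label{lem:sides}
The following sets are sides:
\begin{enumerate}
\item[(i)] the vertex set $K$ of a component of $\tG-a$, for $a\in V$;
\item[(ii)] the set $W(u,v)\coloneqq\{z\in V\mid v\text{ is between $u$ and }z\}$, for distinct $u,v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The complement of $K$ consists of $a$ and of the other components, each of which is joined to $a$.

(ii) The set $W=W(u,v)$ contains $v$ and does not contain $u$. If $z\in W$ and $y$ lies on a shortest path from $v$ to $z$, then
\[
d(u,y)\geq d(u,z)-d(y,z)=d(u,v)+d(v,y)\ ,
\]
so $y\in W$. Hence $W$ is connected. If a shortest path from $u$ to a vertex $z$ contains some $y\in W$, then
\[
d(u,z)=d(u,v)+d(v,y)+d(y,z)\geq d(u,v)+d(v,z)\ ,
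\]
so $z\in W$. Hence every $z\notin W$ is joined to $u$ by a path outside $W$.
\end{proof}

\section{Magnitude (co)homology}

In this section we split the magnitude complex into summands, and reduce each of them to a bounded set of vertices.

\subsection{The magnitude complex and its summands}
The definitions are those of~\cite{HW17,Hep22}. A \emph{tuple} of degree $k$ is a sequence $x=(x_0,\dots,x_k)$ of vertices in which consecutive entries are distinct. Its \emph{interior} entries are $x_1,\dots,x_{k-1}$, and its \emph{length} is $\ell(x)\coloneqq\sum_{i=1}^k d(x_{i-1},x_i)$.

\begin{defn}
Let $\MC_{k,l}(\tG)$ be the free Abelian group on the tuples of degree $k$ and length $l$. Its differential is $\partial=\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i x$ is obtained by deleting $x_i$ if $x_i$ is between $x_{i-1}$ and $x_{i+1}$, and is zero otherwise. The \emph{magnitude homology} of $\tG$, and its \emph{magnitude cohomology} with coefficients in a commutative ring $R$, are
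\[
\MH_{k,l}(\tG)\coloneqq\rH_k(\MC_{*,l}(\tG))\ ,\qquad
\MH^k_l(\tG;R)\coloneqq\rH^k(\Hom_\bZ(\MC_{*,l}(\tG),R))\ .
\]
An asterisk in place of $l$ denotes the direct sum over all lengths.
\end{defn}

A \emph{branch} is a pair $(a,K)$, where $a$ is a vertex and $K$ is the vertex set of a component of $\tG-a$. For $b\in V$, let $C_{a,K}(b)$ be the span of the tuples $(x_0,\dots,x_k)$, of any positive degree and any length, with
\[
x_0=a\ ,\qquad x_1\in K\ ,\qquad x_k=b\ .
\]
This is a subcomplex. Indeed, the endpoints are never deleted, and if $\partial_1x\neq0$ then $x_1$ lies on a shortest path from $a$ to $x_2$. That path does not return to $a$, so $x_2\in K$. As $\partial$ vanishes in degree~$1$, we obtain a splitting of complexes
\begin{equation}\label{eq:split}
\MC_{*,*}(\tG)=\MC_{0,0}(\tG)\oplus\bigoplus_{(a,K)}\ \bigoplus_{b\in V}C_{a,K}(b)\ .
\end{equation}

\subsection{Magnitude homology has bounded support}
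Fix a branch $(a,K)$ and write $C(b)=C_{a,K}(b)$. For $S\subseteq V$, let $C^S(b)\subseteq C(b)$ be the subcomplex spanned by the tuples whose interior entries all lie in $S$.

\begin{defn}
A set $S\subseteq V$ is an \emph{$n$-support} if $a\in S$, and $\rH_j(C(b))=0$ for all $b\notin S$ and $j\leq n$.
\end{defn}

We first show that vertices outside a support are not needed as interior entries.

\begin{lemma}\label{lem:filtration}
If $S$ is an $n$-support, then $\rH_j(C(b)/C^S(b))=0$ for all $b\in V$ and $j\leq n+1$.
\end{lemma}

\begin{proof}
Fix $l$, and let $Q$ be the summand of length $l$ in $C(b)/C^S(b)$. It has a finite basis, given by the tuples $x=(x_0,\dots,x_k)$ with some interior entry outside $S$. If $x_i$ is the last such entry, call $(x_i,\dots,x_k)$ the \emph{tail} of $x$. When a face $\partial_h x$ is non-zero in $Q$, its tail compares with that of $x$ as follows:
\begin{itemize}
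\item if $h<i$, it is the same;
\item if $h=i$, it starts at an earlier entry of $x$, and so has greater length;
\item if $h>i$, it has the same length and smaller degree.
\end{itemize}
List the tails that occur as $\tau_1,\tau_2,\dots$, by decreasing length and, for equal lengths, by increasing degree. Then the tuples with tail among $\tau_1,\dots,\tau_t$ span a subcomplex $F_t$ of $Q$, with $F_0=0$, and only the faces with $h<i$ survive in $F_t/F_{t-1}$.

Let $y\notin S$ be the first entry of $\tau_t$, and let $r\geq1$ be its degree. The map $x\mapsto(x_0,\dots,x_i)$ identifies $F_t/F_{t-1}$ with the summand of length $l-\ell(\tau_t)$ in $C(y)$, with degrees raised by $r$. Since $C(y)$ has no homology in degrees $\leq n$, no $F_t/F_{t-1}$ has homology in degrees $\leq n+1$. By the long exact sequences, neither has $Q$.
\end{proof}

Next we find the endpoints at which tuples with interior in $S$ can carry homology. Set
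\[
S^+\coloneqq B(K)\ \cup\bigcup_{\substack{u,v\in S\\ u\neq v}}B(W(u,v))\ .
\]
Note that $B(K)$ consists of $a$ and its neighbours in $K$.

\begin{proposition}\label{prop:homotopy}
If $a\in S$ and $b\notin S^+$, then the inclusion $C^S(b)\to C(b)$ induces zero in homology.
\end{proposition}

\begin{proof}
Order the neighbours of $b$. For a vertex $v\neq b$, let $p(v)$ be the first neighbour $z$ of $b$ such that $d(v,z)=d(v,b)-1$. Let $u,v\in S$ be distinct, with $v\neq b$. As $b\notin B(W(u,v))$, every neighbour $z$ of $b$ satisfies
\begin{equation}\label{eq:between}
v\text{ is between $u$ and }z\iff v\text{ is between $u$ and }b\ .
\end{equation}
If the right-hand side holds, then $u\neq b$, and $d(u,-)-d(v,-)$ is constant on $b$ and its neighbours. Thus
\begin{equation}\label{eq:p}
v\text{ is between $u$ and }b\ \Longrightarrow\ p(u)=p(v)\ .
\end{equation}

Define $\sigma\colon C^S(b)\to C(b)$ on a tuple $x=(x_0,\dots,x_n,b)$ by
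\[
\sigma x\coloneqq\begin{cases}(x_0,\dots,x_n,p(x_n),b)&\text{if }p(x_n)\neq x_n,\\ 0&\text{if }p(x_n)=x_n.\end{cases}
\]
We claim that
\begin{equation}\label{eq:homotopy}
\partial\sigma x-\sigma\partial x=(-1)^{n+1}x\ ,
\end{equation}
which shows that every cycle of $C^S(b)$ is a boundary in $C(b)$.

If $n=0$, then $x=(a,b)$ with $b\in K\setminus B(K)$. All neighbours of $b$ lie in $K$, so $\sigma x=(a,p(a),b)$ does belong to $C(b)$. We have $\partial\sigma x=-x$ and $\partial x=0$, as required.

Now let $n\geq1$, and put $u=x_{n-1}$ and $v=x_n$. These are distinct elements of $S$. Suppose first that $p(v)\neq v$. For $i<n$ we have $\partial_i\sigma x=\sigma\partial_ix$, because $\partial_i$ depends only on $x_0,\dots,x_n$ and does not delete $x_n$. The same equality holds for $i=n$: by~\eqref{eq:between} and~\eqref{eq:p}, both sides equal $(x_0,\dots,x_{n-1},p(v),b)$ if $v$ is between $u$ and $b$, and both vanish otherwise. Finally $\partial_{n+1}\sigma x=x$, and~\eqref{eq:homotopy} follows.

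Suppose instead that $p(v)=v$. Then $\sigma x=0$, and $\sigma\partial_ix=0$ for $i<n$. Taking $z=v$ in~\eqref{eq:between}, we see that $v$ is between $u$ and $b$, so $p(u)=v$ by~\eqref{eq:p}. Hence $\sigma\partial_nx=x$, and~\eqref{eq:homotopy} holds again.
\end{proof}

Combining the two steps gives the main result of this section. By Lemma~\ref{lem:bond}, the case $\beta=g+1$ yields Theorem~\ref{thm:introsupport}.

\begin{theorem}\label{thm:support}
Suppose that each bond of $\tG$ has at most $\beta$ edges, where $\beta\geq1$, and set $N_k\coloneqq(2\beta)^{2^k-1}$. For every $k\geq0$ there is a $k$-support $S$ with $\#S\leq N_k$. Moreover, $\rH_k(C^S(b))\cong\rH_k(C(b))$ for all $b\in V$.
\end{theorem}

\begin{proof}
The complexes $C(b)$ vanish in degree $0$, so $\{a\}$ is a $0$-support. Let $S$ be a $k$-support with $\#S\leq N_k$. For $b\notin S^+$ and $j\leq k+1$, the map $\rH_j(C^S(b))\to\rH_j(C(b))$ is surjective by Lemma~\ref{lem:filtration}, and zero by Proposition~\ref{prop:homotopy}. Hence $S^+$ is a $(k+1)$-support. By Lemma~\ref{lem:sides}, it consists of the endpoints of at most $1+N_k(N_k-1)\leq N_k^2$ bonds, so $\#S^+\leq2\beta N_k^2=N_{k+1}$. This completes the induction. The last assertion holds because, by Lemma~\ref{lem:filtration}, $C(b)/C^S(b)$ has no homology in degrees $k$ and $k+1$.
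\end{proof}

\section{Applications}

Let $\tG$, $\beta$ and $N_k$ be as in Theorem~\ref{thm:support}; for a graph of genus at most $g$ we take $\beta=g+1$. If $k\geq1$ and $\#S\leq N_k$, then $C^S(b)$ has rank at most $N_k^{k-1}$ in degree $k$, all lengths included. Our first application of this count concerns ranks.

\begin{corollary}\label{cor:rank}
For every $k\geq1$ and every field $\bF$, we have $\dim_\bF\MH^k_*(\tG;\bF)\leq2N_k^k\,\#E$.
\end{corollary}

\begin{proof}
A branch $(a,K)$ is determined by any edge oriented from $a$ into $K$, so there are at most $2\#E$ branches. For each of them, take $S$ as in Theorem~\ref{thm:support}. By universal coefficients and Lemma~\ref{lem:filtration}, the space $\rH^k(C(b);\bF)$ vanishes for $b\notin S$, and embeds in $\rH^k(C^S(b);\bF)$ for $b\in S$. Each branch thus contributes at most $N_k\cdot N_k^{k-1}$ to the dimension.
\end{proof}

\begin{example}
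In a tree, a branch $(a,K)$ corresponds to an oriented edge $(a,a')$. For both $S=\{a\}$ and $S=\{a,a'\}$ we find $S^+=\{a,a'\}$, so this set is a $k$-support for all $k$. The homology of the branch is then freely generated by the alternating tuples $(a,a',a,\dots)$. Hence $\MH_{k,*}$ has rank $2\#E$ for $k\geq1$, as computed in~\cite{HW17}, and linear growth cannot be improved.
\end{example}

The second application is the bound on torsion, which contains Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:torsion}
The groups $\MH^0_*(\tG;\bZ)$ and $\MH^1_*(\tG;\bZ)$ are torsion-free. For $k\geq1$, the torsion subgroups of $\MH_{k,*}(\tG)$ and of $\MH^{k+1}_*(\tG;\bZ)$ are annihilated by $M!$, where $M\coloneqq k^{N_k^{k-1}}$.
\end{theorem}

\begin{proof}
The magnitude chain groups are free of finite rank. By universal coefficients, $\MH^0_*$ is free, and the torsion of $\MH^{k+1}_*$ is isomorphic to that of $\MH_{k,*}$ for all $k\geq0$. As $\MH_{0,*}$ is free on $V$, it remains to treat $\MH_{k,*}$ for $k\geq1$.

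By~\eqref{eq:split} and Theorem~\ref{thm:support}, this group is a direct sum of groups $\rH_k(C^S(b))$ with $\#S\leq N_k$. Each of these is a subgroup of the cokernel of $\partial\colon C^S(b)_{k+1}\to C^S(b)_k$. The matrix of this map has rank $r\leq N_k^{k-1}$, and the absolute values in each column sum to at most $k$. Every $r\times r$ minor therefore has absolute value at most $k^r\leq M$. By the Smith normal form, the order of the torsion of the cokernel is the greatest common divisor of these minors (and is $1$ if $r=0$). This order is at most $M$, and so divides $M!$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete, and we close by relating it to finite generation. A contraction $c\colon\tG\to\tG'$ of the edges of a forest induces a chain map $c_\#$, which sends a tuple to its image if the length is preserved, and to zero otherwise~\cite[Section~3]{HW17}. Let $c^*$ be the induced map in cohomology. A contravariant functor, from graphs of genus at most $g$ and contractions to $R$-modules, is \emph{finitely generated} if all its values are spanned by the pull-backs of finitely many elements. Up to isomorphism, only finitely many such graphs have a given number of vertices.

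\begin{remark}\label{rem:vertex}
The functor of $R$-valued functions on $V^n$ is generated by the graphs with at most $n+1$ vertices; this is \cite[Theorem~2]{CC24}. To see it, choose a spanning tree $\tT$ of $\tG$. The indicator function of a vertex $v$ is $1$ minus the indicators of the components of $\tT-v$, and each of the latter changes value across just one edge of $\tT$. Expanding products, the functions on $V^n$ are spanned by functions which factor through the contraction of all but at most $n$ edges of $\tT$.
\end{remark}

\begin{corollary}[{\cite[Corollary~2.12]{CC24}}]\label{cor:fg}
Let $R$ be a commutative Noetherian ring, and $g,k,l\geq0$. On graphs of genus at most $g$, the functor $\MH^k_l(-;R)$ is finitely generated.
\end{corollary}

\begin{proof}
The case $k=0$ follows from Remark~\ref{rem:vertex} with $n=1$, so let $k\geq1$. The values of the functor are finitely generated $R$-modules. By induction on $\#V$, it is enough to prove the following: if $\#V>1+(l+1)(N_k+2g)$, then the summand of $\MH^k_l(\tG;R)$ belonging to a branch $(a,K)$ lies in the image of $c^*$, for the contraction $c$ of some edge.

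Suppose that some edge has its endpoints at distances $l+1$ and $l+2$ from $a$, and contract it. The walks of at most $l$ edges starting at $a$ are unaffected, and the length of a tuple is the least length of a walk visiting its entries in order. Hence, in length $l$, the map $c_\#$ is an isomorphism from the summand of tuples starting at $a$ to the summand of tuples starting at $c(a)$. No other vertex maps to $c(a)$, and the claim follows.

Otherwise, a breadth-first spanning tree rooted at $a$ has depth at most $l+1$, and so has more than $N_k+2g$ leaves. At most $2g$ of them meet an edge outside the tree. Thus $\tG$ has a vertex $v$ of valency one outside the support given by Theorem~\ref{thm:support}, and $V\setminus\{v\}$ is a $k$-support. Contracting the edge at $v$ shortens exactly those tuples of positive degree which contain $v$. In positive degrees, $c_\#$ is therefore a retraction onto $\MC_{*,l}(\tG-v)$, with kernel spanned by these tuples. Within the branch, the kernel is isomorphic to the part of length $l$ of
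\[
C(v)\oplus\bigoplus_{b\neq v}C(b)/C^{V\setminus\{v\}}(b)\ .
\]
By Lemma~\ref{lem:filtration} and the definition of a support, this complex has no homology in degrees $\leq k$. It then has no cohomology in degree $k$ with coefficients in $R$, and the claim follows again.
\end{proof}

\begin{remark}\label{rem:uniform}
Corollary~\ref{cor:fg} does not extend to the sum over all lengths. Let $a,b$ be antipodal vertices of the cycle $\tC_{2l}$, with $l\geq2$. In degree $2$ and length $l$, the boundaries with endpoints $a,b$ are spanned by the differences $(a,y,b)-(a,z,b)$ with $y,z$ on the same arc. Taking $y,z$ on opposite arcs gives a class of infinite order, so $\MH^2_l(\tC_{2l};\bZ)\neq0$. Since $c^*$ preserves $l$, the functor $\MH^2_*(-;\bZ)$ is not finitely generated when $g\geq1$. Finite generation alone thus gives an annihilator which may depend on $l$. The independence of $l$ asserted in Theorem~\ref{thm:main} is supplied here by Theorem~\ref{thm:support}.
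\end{remark}

\end{document}
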